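\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\d}{\mathrm{d}}

\title[Support theorems for the light ray transform by moments]{An elementary proof of the support theorems\\ for the analytic light ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove Stefanov's support theorems for the weighted light ray transform of distributions on an analytic Lorentzian manifold. The proof consists of two estimates for the moments of a solution of the transport equation. It uses no microlocal analysis.
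\end{abstract}
\maketitle

\section{Introduction}
Consider a Lorentzian manifold $(M,g)$ of dimension $1+n\ge3$, and a weight $\kappa(z,v)$ which is positively homogeneous of degree zero in the tangent vector $v$. The weighted light ray transform of $f$ assigns to a null geodesic $\gamma$ the integral
\begin{equation}\label{L}
L_\kappa f(\gamma)=\int\kappa(\gamma(s),\dot\gamma(s))\,f(\gamma(s))\,\d s .
\end{equation}
It arises in inverse problems for wave equations with time dependent coefficients. Stefanov \cite{St} proved that if $M$, $g$ and $\kappa\neq0$ are analytic, then $L_\kappa f=0$ forces $f$ to vanish in a region foliated by strictly lightlike-convex hypersurfaces. He also proved a Helgason type theorem in the Minkowski spacetime. We give a simpler proof of both results, for distributions and for all $n\ge2$.

The earlier proofs known to us follow a scheme of Boman and Quinto \cite{BQ}, which has two substantial parts. First one shows that the conormals to the foliation are not in the analytic wave front set of $f$. In \cite{St} this is done with sequences of almost analytic cutoffs, complex stationary phase, and Sj\"ostrand's description of that wave front set. Then one applies the microlocal Holmgren theorem of Sato--Kawai--Kashiwara and H\"ormander. Mazzucchelli, Salo and Tzou \cite{MST} carry out the first part with FBI transforms and without special cutoffs, for general double fibration transforms; the second part is unchanged. See also \cite{HS} and the recent survey \cite{JR}.

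Our proof needs neither part. Its tools are integration by parts, Cauchy's inequalities and the density of polynomials. The vanishing of $L_\kappa f$ produces a solution $u$ of a transport equation, depending on an angle $q$, whose Taylor coefficients in $q$ are supported in a paraboloid. We measure the moments of these coefficients in a norm in which all first derivatives of $u$ have the same size, up to scale factors at our disposal. Solving the equation for the derivative along the ray shows that the norm is finite. Solving it for the normal derivative, with other scale factors, shows that the norm is zero.

The mechanism is easiest to see for unweighted lines in the $(t,x)$ plane, with $f$ smooth and supported in $x\le-t^2$. The equation $(\partial_t+q\partial_x)\sum u_kq^k=f$ says that
\[
\partial_tu_0=f,\qquad \partial_tu_{k+1}=-\partial_xu_k .
\]
For small $c>0$, let $\mu(k,i,j)$ be the integral of $u_k$ against $t^i(x+c)_+^j/(i!\,j!)$. Integration by parts gives $\mu(k,0,j)=0$ and $\mu(k,i+1,j)=-\mu(k+1,i,j+1)$. Hence all the moments vanish. With variable coefficients the recursion no longer terminates, and the two estimates above take its place.

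This example is in essence Strichartz's argument \cite{Str}. It was extended to weights satisfying a particular differential equation in \cite{Bo10,AB}. The transport equation is treated as an infinite system, for Fourier rather than Taylor coefficients, by Arbuzov, Bukhgeim and Kazantsev \cite{ABK}. Uniqueness for analytic problems of integral geometry was studied before the microlocal approach by Lavrent'ev and Bukhgeim; see \cite{LB}, and \cite{Bu} for the method of scales of Banach spaces. (We have not consulted the full texts of \cite{LB,Bu,HS}.) Our norm is a dual form of the classical majorants for the Cauchy and Goursat problems. The use of unequal radii comes from that theory, and the paraboloid from Holmgren's proof; see \cite[Chapter V]{Ho}. From \cite{St} we take the one-parameter family of directions, the passage from local to global through a point of first contact, and the idea of sliding a timelike tube. No result of these works is used in the proofs below.

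\section{Main results}
The following are Theorems 2.1 and 2.2 of \cite{St}.

\subsection{The Minkowski spacetime}
For $(p,\theta)\in\R^n\times S^{n-1}$ write $\ell_{p,\theta}(s)=(s,p+s\theta)$ and
\[
L_\kappa f(p,\theta)=\int\kappa(\ell_{p,\theta}(s),\theta)\,f(\ell_{p,\theta}(s))\,\d s .
\]

\begin{theorem}\label{thm_M}
Suppose that $f\in\mathcal D'(\R^{1+n})$ is supported in $\{|x|\le c|t|+R_0\}$, where $0<c<1$. Let $U\subset\R^n\times S^{n-1}$ be open and connected, and let $\kappa(t,x,\theta)$ be analytic and nonzero whenever $(t,x)$ is near $\supp f$ and $(x-t\theta,\theta)\in U$. If $L_\kappa f=0$ on $U$ and one of the lines $\ell_{p,\theta}$, $(p,\theta)\in U$, misses $\supp f$, then all of them do.
\end{theorem}

\subsection{Lorentzian manifolds}
We use the conventions of \cite{St}. Suppose that a null geodesic $\gamma_0$ meets $\supp f$ only at parameters interior to a compact interval $I$. Nearby null geodesics are labelled by their initial points and directions on a spacelike hypersurface, and the integral \eqref{L} is taken over $I$. The resulting operator extends continuously to distributions. Whether $L_\kappa f$ vanishes near $\gamma_0$ does not depend on the labelling or on the affine parameters.

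\begin{definition}\label{def}
A regular level set $S=F^{-1}(\sigma)$ is \emph{strictly lightlike-convex} at $z\in S$ if it is timelike at $z$, and every maximal null geodesic $\gamma$ tangent to $S$ at $\gamma(0)=z$ satisfies $(F\circ\gamma)''(0)<0$ and $\gamma(s)\notin S$ for $s\neq0$.
\end{definition}

This is \cite[Definition 4.1]{St} with $\{F<\sigma\}$ as the exterior, which is how that definition is applied there to the next theorem.

\begin{theorem}\label{thm_L}
Suppose that $(M,g)$ and $\kappa$ are analytic and that $\kappa$ has no zeros. Let $f\in\mathcal E'(M)$, and let $F:M\to[0,1]$ be a smooth function such that
\begin{itemize}
\item[(i)] $F>0$ on $\supp f$;
\item[(ii)] $\d F\neq0$ on $\supp f$;
\item[(iii)] the level sets of $F$ are strictly lightlike-convex at all points of $\supp f$.
\end{itemize}
If $L_\kappa f$ vanishes near every null geodesic tangent to a level set of $F$, then $f=0$ in $\{F<1\}$.
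\end{theorem}

Both theorems follow from the local Theorem~\ref{thm_loc}. All the estimates needed for it are in the next section.

\section{Analysis of the transport equation}\label{sec3}
Write $z=(z^0,\dots,z^n)=(t,y,x)$, where $t=z^0$ and $x=z^n$ are scalars. Let $\Omega$ be a small neighborhood of $0$, and put
\[
K=\{x\le-t^2-|y|^2\}.
\]
A \emph{series of order $m$} is a formal power series $v=\sum_{k\ge0}v_kq^k$ in which each $v_k\in\mathcal D'(\Omega)$ is supported in $K$ and has order at most $m+k$. No convergence is assumed. Analytic functions of $(z,q)$ multiply such series through their Taylor expansions in $q$.

\begin{proposition}\label{pr}
Let $a,b_0,\dots,b_n$ be analytic near $(z,q)=(0,0)$, with $a(0,0)\neq0$ and $b_n(0,0)\neq0$. Let $u$ be a series of order $m-1$ for some $m\ge1$, and let $f$ be a distribution independent of $q$. If
\begin{equation}\label{T}
\partial_tu+q\sum_{j=0}^nb_j\partial_ju=af ,
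\end{equation}
then $f=0$ near $0$.
\end{proposition}

\subsection{A norm on the moments}
For small $\eps>0$ put $Z=(t,y,x+\eps^3)$. On the cap $K_\eps=K\cap\{Z^n\ge0\}$ we have $|Z^j|\le\eps^{3/2}$ for all $j$. So $K_\eps$ is a compact subset of $\Omega\cap\{\sum|Z^j|<\eps\}$.

Let $Z_+^\alpha$ equal the monomial $Z^\alpha$ where $Z^n\ge0$, and zero elsewhere. If $\alpha_n>m+k$, this function is of class $C^{m+k}$, and its support meets $K$ only in $K_\eps$. Hence the moment $\langle v_k,Z_+^\alpha\rangle$ is defined for every series $v$ of order $m$: insert any smooth cutoff equal to $1$ near $K_\eps$. Derivatives of the cutoff contribute nothing when we integrate by parts.

For $\eps\le R\le\rho$ define
\begin{equation}\label{norm}
\|v\|_R=\sup_{k\ge0,\ \alpha_n>m+k}\ \frac{|\alpha|!}{\alpha!}\,\frac{\rho^k}{r^\alpha}\,\big|\langle v_k,Z_+^\alpha\rangle\big|,
\qquad r=(R,\dots,R,\eps).
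\end{equation}
The value $+\infty$ is allowed. This quantity satisfies the triangle inequality. It does not increase when $R$ increases, or when terms of the series are deleted.

\begin{lemma}\label{lem}\
\begin{itemize}
\item[(a)] Let $v$ have order $m$. Then $\|qv\|_R\le\rho\|v\|_R$. If $c(z,q)$ is analytic near $(0,0)$, then $\|cv\|_R\le C\|v\|_R$ for all small $\rho$, where $C$ depends only on $c$.
\item[(b)] If $v$ has order $m-1$, then
\[
\|\partial_jv\|_R=\|\partial_tv\|_R\quad(j<n),\qquad
\|q\,\partial_xv\|_R=\frac{\rho R}{\eps}\,\|\partial_tv\|_R .
\]
\item[(c)] If $f$ is a distribution of order at most $m$ supported in $K$, regarded as a constant series, then $\|f\|_\eps<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The multinomial coefficient $|\alpha|!/\alpha!$ is nondecreasing in each $\alpha_j$, and $Z^\beta Z_+^\alpha=Z_+^{\alpha+\beta}$. Therefore
\[
\|Z^\beta q^lv\|_R\le r^\beta\rho^l\|v\|_R\le\rho^{|\beta|+l}\|v\|_R .
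\]
By Cauchy's inequalities, $c=\sum c_{\beta l}Z^\beta q^l$ with $|c_{\beta l}|\le\Lambda^{1+|\beta|+l}$, where $\Lambda$ is independent of small $\eps$. If $\Lambda\rho\le1/2$, the expansion of each $q$-coefficient of $c$ converges with all derivatives near $K_\eps$. Summing over $\beta$ and $l$ gives the claim with $C=2^{n+2}\Lambda$.

(b) Put $\psi_\alpha=Z_+^\alpha/\alpha!$. Then $\partial_j\psi_{\beta+e_j}=\psi_\beta$, and $\partial_j\psi_\alpha=0$ if $j<n$ and $\alpha_j=0$. Integrate by parts in \eqref{norm} and substitute $\alpha=\beta+e_j$. This shows that $R\|\partial_jv\|_R$ for $j<n$, and also $(\eps/\rho)\|q\,\partial_xv\|_R$, are all equal to
\[
\sup_{k\ge0,\ \beta_n>m+k}(|\beta|+1)!\,\frac{\rho^k}{r^\beta}\,|\langle v_k,\psi_\beta\rangle| .
\]
In the last case $\partial_xv_k$ is the coefficient of $q^{k+1}$, so the restriction on the indices is $\beta_n+1>m+k+1$, the same as in the other cases.

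(c) By the multinomial theorem, the polynomials $\frac{|\alpha|!}{\alpha!}(Z/\eps)^\alpha$ are bounded by $1$ in the complex domain $\sum|Z^j|<\eps$. By Cauchy's inequalities they are bounded in $C^m$ near $K_\eps$, uniformly in $\alpha$. When $\alpha_n>m$, their truncations to $Z^n\ge0$ obey the same bound.
\end{proof}

\subsection{Proof of Proposition~\ref{pr}}
The constant term of \eqref{T} gives
\begin{equation}\label{f}
f=a(z,0)^{-1}\partial_tu_0 ,
\end{equation}
so Lemma~\ref{lem}(c) applies to $f$. Choose one constant $C$ in Lemma~\ref{lem}(a) for the functions $a$, $b_0,\dots,b_n$, $1/b_n$ and $1/a(z,0)$. Fix $\rho$ so small that this part of the lemma applies and $(n+1)C\rho\le1/2$. Neither $C$ nor $\rho$ depends on $\eps$.

\emph{First we solve \eqref{T} for $\partial_tu$, and take $R=\eps$.} Let $u^{(N)}=\sum_{k<N}u_kq^k$. Then $\partial_tu^{(N+1)}$ consists of the terms of degree at most $N$ in $af-\sum_jb_j\,q\partial_ju^{(N)}$. By the lemma, $\|q\partial_ju^{(N)}\|_\eps\le\rho\|\partial_tu^{(N)}\|_\eps$ for every $j$, including $j=n$. Hence
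\[
\|\partial_tu^{(N+1)}\|_\eps\le C\|f\|_\eps+\tfrac12\|\partial_tu^{(N)}\|_\eps .
\]
Starting from $u^{(0)}=0$, we obtain
\[
D:=\|\partial_tu\|_\rho\le\|\partial_tu\|_\eps=\sup_N\|\partial_tu^{(N)}\|_\eps\le2C\|f\|_\eps<\infty .
\]

\emph{Next we solve \eqref{T} for $q\partial_xu$, and take $R=\rho$.} We have
\[
q\partial_xu=b_n^{-1}\Big(af-\partial_tu-q\sum_{j<n}b_j\partial_ju\Big),
\]
and $\|f\|_\rho\le CD$ by \eqref{f}. The lemma now gives
\[
\frac{\rho^2}{\eps}\,D=\|q\partial_xu\|_\rho\le C\,(C^2+1+nC\rho)\,D .
\]
Since $D$ is finite, it vanishes if $\eps$ is small enough. Then $\|f\|_\rho=0$, which means that the compactly supported distribution $(x+\eps^3)_+^{m+1}f$ annihilates all polynomials. Polynomials are dense in $C^\infty(\R^{1+n})$, so this distribution is zero. Thus $f=0$ in $\Omega\cap\{x>-\eps^3\}$, which is a neighborhood of $0$. \qed

\section{The Lorentzian case}

\begin{theorem}\label{thm_loc}
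Let $(M,g)$ be analytic, let $\gamma_0$ be a null geodesic with $\gamma_0(0)=z_0$, and let $\kappa$ be analytic and nonzero near $(z_0,\dot\gamma_0(0))$. Let $F$ be smooth near $z_0$, with $\d F(z_0)$ nonzero and spacelike, and
\[
(F\circ\gamma_0)'(0)=0,\qquad(F\circ\gamma_0)''(0)<0 .
\]
Suppose that $f\in\mathcal D'(M)$, that $F\ge F(z_0)$ on $\supp f$ near $z_0$, and that $\gamma_0(s)\notin\supp f$ for $s\neq0$ in the interval of integration. If $L_\kappa f=0$ near $\gamma_0$, then $f=0$ near $z_0$.
\end{theorem}

\begin{proof}
\emph{Coordinates.} The hyperplane $\ker\d F(z_0)$ is Lorentzian and contains $\dot\gamma_0(0)$. After rescaling the parameter, we can therefore choose an analytic orthonormal frame $E_0,\dots,E_n$ near $z_0$, with $E_0$ timelike, such that $\dot\gamma_0(0)=E_0+E_1$ and $\d F(E_2)\neq0$ at $z_0$. Take an analytic spacelike hypersurface $H\ni z_0$ and set
\[
\Phi_\theta(t,p)=\exp_p\Big(t\Big(E_0+\sum_{j=1}^n\theta^jE_j\Big)\Big),\qquad p\in H,\quad\theta\in S^{n-1}.
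\]
Each $\Phi_\theta$ is an analytic diffeomorphism near $(0,z_0)$, and depends analytically on $\theta$. We use $\Phi_{e_1}$ to identify a neighborhood of $z_0$ with a subset of $\R\times H$.

Since $F_t(z_0)=0$, there are analytic coordinates $p=(y,x)$ on $H$, centered at $z_0$, with $\d F(0)=\d x$. Near $0$, the set $\{F\ge F(0)\}$ has the form $\{x\ge\varphi(t,y)\}$, where $\varphi(0)=0$, $\d\varphi(0)=0$ and $\varphi_{tt}(0)=-F_{tt}(0)>0$. By Taylor's formula, $\varphi\ge c_1t^2-c_2|y|^2$ near $0$ for some $c_1,c_2>0$. Replace $x$ by $-(x+c_2|y|^2)/c_1-|y|^2$. In the new coordinates $\supp f\subset K$ near $0$, and still $\d x(E_2)\neq0$ at $0$.

\emph{The transport equation.} Put
\[
V_\theta=(\Phi_\theta)_*\partial_t,\qquad a_\theta(z)=\kappa(z,V_\theta(z)),\qquad h(\theta)=\Phi_\theta^*(a_\theta f).
\]
Fix a small $\tau>0$. For $p$ in a small neighborhood $B$ of $z_0$ in $H$ and $\theta$ near $e_1$, the geodesic $\Phi_\theta(\cdot,p)$ meets $\supp f$ only for $|t|<\tau$ on the interval of integration, by compactness. So we may extend $h(\theta)$ by zero from $(-2\tau,2\tau)\times B$ to $\R\times B$, and then
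\[
L_\kappa f(\cdot,\theta)=\int h(\theta)\,\d t .
\]
The right side is a smooth function of $\theta$ with values in $\mathcal D'(B)$. Hence it vanishes for each individual $\theta$ near $e_1$.

From now on take $\theta=(\cos q,\sin q,0,\dots,0)$, and write $q$ in place of $\theta$. Then $\Phi_0$ is the identity, and
\[
V_q=\partial_t+q\sum_{j=0}^nb_j(z,q)\partial_j
\]
with analytic $b_j$. At $z_0$ we have $V_q=E_0+(\cos q)E_1+(\sin q)E_2$, so $b_n(0,0)=\d x(E_2)\neq0$. Define
\[
w(q)=\int_{-\infty}^th(q)\,\d t'=-\int_t^\infty h(q)\,\d t',\qquad u(q)=(\Phi_q^{-1})^*w(q).
\]
These distributions depend smoothly on $q$, and $V_qu(q)=a_qf$ in a fixed neighborhood of $0$. The Taylor series of $u(q)$ at $q=0$ therefore satisfies \eqref{T}.

\emph{Supports and orders.} Let $m-1$ bound the order of $f$ near $z_0$. By the chain rule, the $l$-th Taylor coefficients of $\Phi_q^*$ and $(\Phi_q^{-1})^*$ at $q=0$ are differential operators of order at most $l$. So both operators preserve series of order $m-1$ in the sense of Section~\ref{sec3}, and the Taylor series of $h$ is such a series. The same is true for $w$. Indeed, integration in $t$ does not raise the order. Moreover, every point outside $K$ has a neighborhood whose translates in one of the two directions $\pm\partial_t$ all miss $K$, and one of the two formulas for $w$ shows that its Taylor coefficients vanish there. Consequently the Taylor series of $u$ has order $m-1$, and Proposition~\ref{pr} gives $f=0$ near $z_0$.
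\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_L}]
Suppose that $\supp f$ meets $\{F<1\}$. Let $z_0$ minimize $F$ on the compact set $\supp f$, and put $\sigma=F(z_0)\in(0,1)$. The level set $F^{-1}(\sigma)$ is timelike at $z_0$ and has dimension $n\ge2$. So some null geodesic $\gamma_0$ is tangent to it at $\gamma_0(0)=z_0$. By (iii), $F(\gamma_0(s))$ is less than $\sigma$ for small $s\neq0$, and never returns to $\sigma$. Hence $\gamma_0(s)\notin\supp f$ for all $s\neq0$. Theorem~\ref{thm_loc} gives $z_0\notin\supp f$, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm_loc} corresponds to \cite[Theorem 4.1]{St}. The hypothesis that $\gamma_0$ does not meet $\supp f$ elsewhere is implicit there, since the proof works in one chart around $z_0$. It cannot simply be omitted. On $\R\times S^n$, the map $\iota(t,x)=(t+\pi,-x)$ translates each null geodesic along itself, so $L_1(\psi-\psi\circ\iota)=0$ for every $\psi\in C_0^\infty$.
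\end{remark}

\section{The Minkowski case}
To apply Theorem~\ref{thm_loc}, we touch $\supp f$ with a thin one-sheeted hyperboloid. In this section $(t,x)\in\R\times\R^n$ are the standard coordinates.

\begin{proof}[Proof of Theorem~\ref{thm_M}]
Suppose that a path $P\subset U$ joins a line missing $\supp f$ to a line meeting it. Let $P'\subset U$ be a compact neighborhood of $P$. Since $c<1$, there is $A>0$ such that the lines of $P'$ meet $\supp f$ only where $|t|<A$. The set $E=\supp f\cap\{|t|\le A\}$ is compact and nonempty.

For $0<\delta\le1/2$, let $T_\theta$ be the linear map which multiplies $\theta$ by $\delta^{-2}$ and $\theta^\perp$ by $\delta^{-1}$. For $(p,\theta)\in P$ put
\[
W(t,x)=T_\theta(x-p-t\theta)+t\theta,\qquad d(p,\theta)=\min_E|W| .
\]
Then
\begin{equation}\label{W}
|x-p-t\theta|\le\delta(|W|+A)\quad\text{on }E .
\end{equation}
The function $d$ is continuous. It is at most $A$ at the end of $P$, and by \eqref{W} it exceeds $13A$ at the start of $P$ when $\delta$ is small. Fix $(p,\theta)\in P$ with $d(p,\theta)=13A$, and let $z_0=(t_0,x_0)$ minimize
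\[
F=|W|^2-6t^2
\]
on $E$. Since $F(z_0)\le(13A)^2$, we have $13A\le|W(z_0)|\le14A$.

Consider the connected set $\Gamma=\{\omega\in S^{n-1}:|\omega-\theta|\le2\delta\}$, on which $\omega\cdot\theta\ge1-2\delta^2$. The derivative of $W$ in the direction $(1,\omega)$ is $v(\omega)=T_\theta(\omega-\theta)+\theta$. For $\omega\in\Gamma$, its component along $\theta$ lies in $[-1,1]$ and its orthogonal component has length at most $2$. Thus $|v(\omega)|^2\le5$, and $F$ has negative second derivative in all these directions.

The set $v(\Gamma)$ contains $\theta$, and all vectors $-\theta+\eta$ with $\eta\perp\theta$ and $|\eta|=2\sqrt{1-\delta^2}\ge\sqrt3$. The convex hull of these vectors is a cone containing the ball of radius $\sqrt{3/7}>1/2$ about $0$. Since $|W(z_0)|/2>6|t_0|$, the function
\[
\d F(z_0)(1,\omega)=2W(z_0)\cdot v(\omega)-12t_0
\]
takes both signs on $\Gamma$. Hence $\d F(z_0)$ is spacelike, and it annihilates $(1,\omega)$ for some $\omega\in\Gamma$.

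Let $\gamma_0$ be the line through $z_0$ in that direction. Its parameters are $(x_0-t_0\omega,\omega)$, and $|x_0-t_0\omega-p|\le17A\delta$ by \eqref{W}. As $A$ and $P'$ do not depend on $\delta$, this line belongs to $P'$ when $\delta$ is small. Then $L_\kappa f=0$ near $\gamma_0$. Also $|t_0|<A$, so $F\ge F(z_0)$ on $\supp f$ near $z_0$. Finally, $\gamma_0\cap\supp f\subset E$, while $F<F(z_0)$ on $\gamma_0\setminus\{z_0\}$ by strict concavity. So $\gamma_0$ meets $\supp f$ only at $z_0$. Theorem~\ref{thm_loc} now contradicts $z_0\in\supp f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J.~Andersson and J.~Boman, \emph{Stability estimates with a priori bound for the inverse local Radon transform}, arXiv:1405.3922.

\bibitem{ABK} E.~V. Arbuzov, A.~L. Bukhgeim and S.~G. Kazantsev, \emph{Two-dimensional tomography problems and the theory of $A$-analytic functions}, Siberian Adv. Math. \textbf{8} (1998), no.~4, 1--20.

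\bibitem{Bo10} J.~Boman, \emph{A local uniqueness theorem for weighted Radon transforms}, Inverse Probl. Imaging \textbf{4} (2010), no.~4.

\bibitem{BQ} J.~Boman and E.~T. Quinto, \emph{Support theorems for real-analytic Radon transforms}, Duke Math. J. \textbf{55} (1987), 943--948.

\bibitem{Bu} A.~L. Bukhgeim, \emph{Volterra Equations and Inverse Problems}, VSP, Utrecht, 1999.

\bibitem{HS} M.~Hitrik and J.~Sj\"ostrand, \emph{The Bolker condition and overdetermined FBI transforms}, arXiv:2611.25224.

\bibitem{Ho} L.~H\"ormander, \emph{Linear Partial Differential Operators}, Springer, Berlin, 1963.

\bibitem{JR} S.~R. Jathar and J.~Railo, \emph{Double fibration transforms: geometry and microlocal analysis}, arXiv:2611.01760.

\bibitem{LB} M.~M. Lavrent'ev and A.~L. Bukhgeim, \emph{A class of operator equations of the first kind}, Funct. Anal. Appl. \textbf{7} (1973), 290--298.

\bibitem{MST} M.~Mazzucchelli, M.~Salo and L.~Tzou, \emph{A general support theorem for analytic double fibration transforms}, arXiv:2306.05906.

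\bibitem{St} P.~Stefanov, \emph{Support theorems for the light ray transform on analytic Lorentzian manifolds}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1259--1274. Numbering refers to arXiv:1504.01184.

\bibitem{Str} R.~S. Strichartz, \emph{Radon inversion---variations on a theme}, Amer. Math. Monthly \textbf{89} (1982), 377--384, 420--423.

\end{thebibliography}
\end{document}
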